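# CROSSING RULES FOR EIGENVALUES OF HIGHER MULTIPLICITY IN SPACES OF REAL SYMMETRIC MATRICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We ask how large a linear space of real symmetric $n\times n$ matrices can be if none of its non-zero members has a $k$-fold eigenvalue. Friedland, Robbin and Sylvester answered this for $k=2$. We prove that, for fixed $k$ and $d$ and all large $n$, such a space of dimension $d$ exists as soon as there is an odd continuous family over $S^{d-1}$ with the same property. For $k\ge3$ and large $n$ we deduce that dimension $\binom{k+1}{2}$ forces a $k$-fold eigenvalue if and only if $n\equiv\pm k$ modulo $2^{\lceil\log_2 2k\rceil}$. This is the converse of a theorem of Falikman, Friedland and Loewy. For $k=3$ we prove it for every $n$. We also find the exact maximal dimension in further congruence classes, and show that for $k\ge5$ it can exceed the Radon–Hurwitz number of $n$ by an arbitrarily large amount.

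## 1. INTRODUCTION

Let $\mathrm{Sym}_n$ be the space of real symmetric $n\times n$ matrices, which we also regard as quadratic forms on $\mathbf R^n$. We list the eigenvalues of a matrix as $\lambda_1\le\dots\le\lambda_n$, and call an eigenvalue *$k$-fold* if its multiplicity is at least $k$. For $2\le k\le n$ let $\Sigma_k\subset\mathrm{Sym}_n$ be the closed set of matrices with a $k$-fold eigenvalue, and let $Z_k$ be the set of matrices of corank at least $k$. We call a map $f$ from a sphere to a vector space *odd* if it is continuous and $f(-x)=-f(x)$. Throughout, $c_k=\binom{k+1}{2}$.

Our subject is the dimension from which on a linear subspace of $\mathrm{Sym}_n$ must meet $\Sigma_k\setminus\{0\}$. Equivalently, we ask how many space variables force a symmetric hyperbolic system $\partial_tu=\sum A_j\partial_ju$ with $n$ unknowns to have a $k$-fold characteristic.

1.1. **Strata and crossing numbers.** The multiplicities of the distinct eigenvalues, read from left to right, form a composition $(a_1,\dots,a_t)$ of $n$. The matrices with a given composition form a *stratum*. It is the preimage, under the characteristic polynomial, of a cell in the decomposition of the real-rooted polynomials used in [11]. The stratum is the product of this cell with a flag manifold. Hence it is connected and has codimension $\sum(c_{a_i}-1)$, as in von Neumann and Wigner [14].

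Let $\sigma_k(n)$ be the largest dimension of a subspace $V\subset\mathrm{Sym}_n$ with $V\cap\Sigma_k=\{0\}$. Let $\tau_k(n)$ be the largest $d$ for which there is an odd map $S^{d-1}\to\mathrm{Sym}_n\setminus\Sigma_k$. Since $\Sigma_k$ is a cone of codimension $c_k-1$, we have
$$c_k-1\le\sigma_k(n)\le\tau_k(n).$$

Let $\theta_{k,n}$ be the degree of the projective variety of complex symmetric matrices of corank at least $k$, with $\theta_{n,n}=1$. By [2] and [3, Theorem 3.1], $\theta_{k,n}$ is odd if and only if
$$n\equiv\pm k\pmod{2^{\lceil\log_2 2k\rceil}}.\tag{$L_k$}$$
Finally, $\rho(n)=8a+2^b$ is the Radon–Hurwitz number of an odd multiple $n$ of $2^{4a+b}$, $0\le b\le3$.

We prove the following.

- For fixed $k,d$ and large $n$, the inequalities $\sigma_k(n)\ge d$ and $\tau_k(n)\ge d$ are equivalent. For each $k$ we have $\sigma_k(n)=\tau_k(n)$ on a set of $n$ of density one (Theorem 3.3).
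- Let $k\ge3$ and let $n$ be large. Every $c_k$-dimensional subspace contains a non-zero matrix with a $k$-fold eigenvalue if and only if $(L_k)$ holds (Theorem 3.4). No restriction on $n$ is needed for odd maps (Theorem 2.6) or for $k=3$ (Theorem 4.4).
- Let $k\ge3$, let $n$ be large and let $n-k$ be odd. Then $\sigma_k(n)\ge c_{k+1}-2$, with equality if $(L_{k+1})$ holds (Theorem 3.4).
- For $\nu\ge7$ and large odd $b$ we have $\sigma_5(2^\nu b)\ge4\lfloor(2\nu-2)/3\rfloor$, whereas $\rho(2^\nu b)\le2\nu+2$ (Theorem 3.7).

The problem goes back to Lax [9], who showed that $\sigma_2(n)=2$ for $n\equiv2\pmod4$. Friedland, Robbin and Sylvester [6] settled the case $k=2$: both $\sigma_2(n)$ and $\tau_2(n)$ equal $\rho(4b)$ if $n\in\{8b-1,8b,8b+1\}$, and equal $2$ otherwise. For general $k$, Falikman, Friedland and Loewy [2] proved that $(L_k)$ implies $\sigma_k(n)=c_k-1$. Friedland and Krattenthaler [3] showed that the degree is even in all other cases, and pointed out that the associated minimal rank problem is then unresolved. For upper bounds in some cases of even degree see Friedland and Libgober [4]. To our knowledge, the necessity of $(L_k)$ had not been decided for any $k\ge3$. For $k=2$ it is not necessary, by [6].

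Two earlier ideas enter Section 3. Passing from continuous to linear data after stabilization goes back to Lam's work on non-singular bilinear maps [8]. Writing a matrix function as a Schur complement of a linear pencil is due to Bessmertnyĭ, see [12]. Here the pivot block has to be invertible, with simple spectrum, on the whole sphere. We obtain it by perturbing pencils of the kind constructed in [6].

## 2. TOPOLOGY OF THE COMPLEMENT OF $\Sigma_k$

By general position we mean the transversality theorem, applied to smooth maps and to the strata of semialgebraic sets. It is available for odd maps, since these are sections of a vector bundle over a projective space.

2.1. **Parity obstructions.** The set $Z_k\setminus Z_{k+1}$ is a submanifold of codimension $c_k$. Restriction of forms identifies its normal space at $A$ with the space of quadratic forms on $\ker A$.

**Lemma 2.1.** *Let $F:S^{c_k}\to\mathrm{Sym}_n\setminus Z_{k+1}$ be odd. Assume that near $F^{-1}(Z_k)$ it is smooth and transversal to $Z_k$. Then the number of antipodal pairs in $F^{-1}(Z_k)$ is congruent to $\theta_{k,n}$ modulo $2$.*

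**Proof.** We may smooth $F$ away from $F^{-1}(Z_k)$. Any two such maps are joined by an odd homotopy. In general position the homotopy misses $Z_{k+1}$, because $c_{k+1}>c_k+1$, and it is transversal to $Z_k$. The preimage of $Z_k$ in $\mathbf{RP}^{c_k}\times[0,1]$ is then a compact $1$-manifold. So the parity does not depend on $F$. For a generic linear $F$ there are $\theta_{k,n}$ distinct complex projective solutions, and the non-real ones come in conjugate pairs. □

**Lemma 2.2.** *Let $n>k$ and let $\theta_{k+1,n}$ be odd. Then every odd map $F:S^{c_{k+1}-1}\to\mathrm{Sym}_n$ meets $Z_k$.*

**Proof.** Fix a hyperplane $H\subset\mathbf R^n$. Let $\mathcal M$ be the set of quadruples $(E,\ell,A,t)$, where $E\subset H$ is a $k$-plane, $\ell\subset\mathbf R^n$ is a line orthogonal to $E$, the matrix $A\in\mathrm{Sym}_n$ annihilates $E\oplus\ell$, and $t\ge0$. This is a manifold whose boundary is given by $t=0$, and
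$$\dim\partial\mathcal M=(k+1)(n-k-1)+\tbinom{n-k}{2}=\dim Z_{k+1}.$$
Put $\pi(E,\ell,A,t)=A+tP_\ell$, where $P_\ell$ is the orthogonal projection onto $\ell$. Then $\pi$ takes values in $Z_k$. It is proper, since $\|A+tP_\ell\|^2=\|A\|^2+t^2$ in the Frobenius norm.

Let $Z^\circ$ consist of the matrices whose kernel has dimension $k+1$ and is not contained in $H$. It is open and dense in $Z_{k+1}$, so $Z_{k+1}\setminus Z^\circ$ has smaller dimension. Over $Z^\circ$ the map $\pi|_{\partial\mathcal M}$ is a diffeomorphism, because there $E=\ker A\cap H$.

Suppose that $F$ misses $Z_k$. We may assume that $F$ is smooth. Extend it over the upper hemisphere $D$ of $S^{c_{k+1}}$ so that it misses $Z_{k+1}\setminus Z^\circ$ and is transversal to $\pi$ and to $\pi|_{\partial\mathcal M}$. The fibre product of $D$ and $\mathcal M$ over $\mathrm{Sym}_n$ is a compact $1$-manifold with no point over $\partial D$. Its boundary is in bijection with $D\cap F^{-1}(Z_{k+1})$, so this set has even cardinality. After extending $F$ oddly to the whole sphere, this contradicts Lemma 2.1 for $k+1$. □

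For an odd map $f:S^j\to\mathrm{Sym}_n$ define the odd map $\hat f:S^{j+1}\to\mathrm{Sym}_n$ by
$$\hat f(x\cos\phi,\sin\phi)=f(x)\cos\phi+I\sin\phi,\qquad|\phi|\le\pi/2 .$$
If $f$ misses $\Sigma_k$, then $\hat f$ misses $Z_k$. The two lemmas therefore give the following bounds.

**Corollary 2.3.** *If $(L_k)$ holds, then $\tau_k(n)\le c_k-1$. If $(L_{k+1})$ holds, then $\tau_k(n)\le c_{k+1}-2$.*

2.2. **Homotopy groups.** For the rest of this section let $k\ge3$ and put $m=c_k-1$. Then $m\ge k+2$. Write $X=\mathrm{Sym}_n\setminus\Sigma_k$. Let $Y$ be the open set of matrices whose composition has no part greater than $k$ and at most one part equal to $k$. For $1\le i\le n-k+1$ put
$$N_i=\{A\in Y\mid\lambda_i=\dots=\lambda_{i+k-1}\},\qquad X_i=Y\setminus N_i .$$
The sets $N_i$ are closed in $Y$ and pairwise disjoint, and $X=Y\setminus\bigcup N_i$.

Near a point of $N_i$, the sum $K$ of the eigenspaces for $\lambda_i,\dots,\lambda_{i+k-1}$ varies smoothly. There $N_i$ is defined by the vanishing of the traceless part of $A|_K$. Thus $N_i$ is a submanifold of codimension $m$, whose normal space consists of the quadratic forms on $K$ modulo $I|_K$. It is connected, because the stratum with composition $(1,\dots,1,k,1,\dots,1)$ is dense in it.

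**Proposition 2.4.**

(i) *For $m-1\le j\le m+k-2$ the inclusions induce an isomorphism $\pi_j(X)\to\bigoplus_i\pi_j(X_i)$.*

(ii) *The group $\pi_{m-1}(X_i)$ is $\mathbf Z$ or $\mathbf Z/2$. If $g:(D^m,S^{m-1})\to(Y,X_i)$ is transversal to $N_i$, then the class of $g|_{S^{m-1}}$ is divisible by $2$ if and only if $g^{-1}(N_i)$ has even cardinality.*

**Proof.** The strata outside $Y$ have codimension at least $\min(m+k+1,2m)=m+k+1$. So $Y$ is $(m+k-1)$-connected, and $\pi_j(X)\cong\pi_{j+1}(Y,X)$ in the stated range.

By general position $X$ is $(m-2)$-connected and the pair $(Y,X)$ is $(m-1)$-connected. We have $j+1\le m+k-1\le2m-3$. Homotopy excision [7, Proposition 4.28] therefore gives $\pi_{j+1}(Y,X)\cong\pi_{j+1}(Y\cup CX)$. The same statements hold for $X_i$, compatibly with the inclusions.

Choose disjoint tubular neighborhoods of the $N_i$. They identify the mapping cone $Y\cup CX$, up to homotopy, with the wedge of the Thom spaces $T_i$ of the normal bundles. The map to $Y\cup CX_i$ becomes the projection onto $T_i$. Each $T_i$ is $(m-1)$-connected, so the wedge and the product of the $T_i$ have the same homotopy groups in degrees at most $2m-2$. This proves (i).

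For (ii) we use $\pi_{m-1}(X_i)\cong\pi_m(T_i)\cong H_m(T_i)$. As $N_i$ is connected, this group is $\mathbf Z$ or $\mathbf Z/2$, according to whether the normal bundle is orientable or not. Each point of $g^{-1}(N_i)$ contributes a generator. □

2.3. **Construction of odd maps.** The spaces $X$ and $X_i$ are simply connected, so we ignore base points. Let $\iota$ be $(-1)^{j+1}$ times the involution of $\pi_j(X)$ induced by $A\mapsto-A$.

**Lemma 2.5.** *Let $j\ge2$ and let $f:S^j\to X$ be odd. Then $\iota[f]=[f]$. For every $\alpha\in\pi_j(X)$ some odd map has class $[f]+\alpha+\iota\alpha$. If $[f]=0$, then $f$ extends to an odd map $S^{j+1}\to X$.*

**Proof.** The antipodal map of $S^j$ has degree $(-1)^{j+1}$, which gives the first claim. For the second, change $f$ by $\alpha$ inside a small disc, and change it symmetrically in the opposite disc. For the third, extend over one hemisphere and use oddness on the other. □

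**Theorem 2.6.** *Let $n\ge k\ge3$.*

(a) *We have $\tau_k(n)\ge c_k$ if and only if $(L_k)$ fails.*

(b) *If $n-k$ is odd, then $\tau_k(n)\ge c_{k+1}-2$. Equality holds under $(L_{k+1})$.*

**Proof.** The upper bounds are Corollary 2.3. Since $X$ is $(m-2)$-connected, there is an odd map $S^{m-1}\to X$.

Put $i'=n-k+2-i$. Negation maps $X_i$ onto $X_{i'}$, so $\iota$ interchanges the corresponding summands in Proposition 2.4 (i). Let $f:S^j\to X$ be odd, with $m-1\le j\le m+k-2$, and let $o_i$ be the components of $[f]$. Then $\iota o_i=o_{i'}$. By Lemma 2.5 with $\alpha=-\sum_{i<i'}o_i$, we may assume that $o_i=0$ whenever $i\ne i'$.

If $n-k$ is odd, no index satisfies $i=i'$, so $f$ extends to $S^{j+1}$. By induction we reach $S^{m+k-1}$. Since $m+k=c_{k+1}-2$, this proves (b), and also (a) for odd $n-k$.

Now let $n-k$ be even, let $\theta_{k,n}$ be even, and take $j=m-1$. Only the component $o=o_{i_0}$ with $i_0=i_0'$ remains. Extend $f$ over the upper hemisphere of $S^m$ to a map into $Y$ transversal to all $N_i$. Then extend it to an odd map $g:S^m\to Y$.

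The map $\hat g$ misses $Z_{k+1}$, and $\hat g^{-1}(Z_k)$ is in bijection with $g^{-1}(\bigcup N_i)$. At such a point, with kernel $K$, the derivative of $\hat g$ in $\phi$ restricts to $I|_K/\cos\phi$. Hence $\hat g$ is transversal to $Z_k$. By Lemma 2.1, an even number of points of the upper hemisphere is mapped to $\bigcup N_i$. By Proposition 2.4 (ii), each $N_i$ with $i\ne i_0$ accounts for an even number of them. Thus so does $N_{i_0}$, and $o=2\omega$ for some $\omega\in\pi_{m-1}(X_{i_0})$.

If this group is $\mathbf Z/2$, then $o=0$. If it is $\mathbf Z$, then $\iota o=o$ gives $\iota\omega=\omega$, and Lemma 2.5 with $\alpha=-\omega$ removes $o$. In both cases we obtain an odd map $S^m\to X$. □

## 3. FROM ODD MAPS TO LINEAR SPACES

3.1. **Linearization.** Fix $d$ and choose $h$ with $\rho(h)\ge d$. By the Radon–Hurwitz theorem there is an $h\times h$ matrix $R(x)$ of linear forms in $x\in\mathbf R^d$ with $R(x)^TR(x)=|x|^2I$.

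**Lemma 3.1.** *Let $P$ be an $n\times n$ matrix of odd polynomials in $x$. For every sufficiently large multiple $N$ of $h$ there are matrices $U,M,W$ of linear forms, of sizes $n\times N$, $N\times N$ and $N\times n$, with the following property. For $|x|=1$ the matrix $M(x)$ has $N$ distinct positive singular values, and*
$$P(x)=U(x)M(x)^{-1}W(x).$$

**Proof.** Call a matrix of linear forms *triangular* if it is block upper triangular with all diagonal blocks equal to $R$. Let $\mathcal G$ be the set of functions $UM^{-1}W$ on $S^{d-1}$, where $M$ is triangular, $U$ is a row of linear forms and $W$ is a column of linear forms. Taking direct sums shows that $\mathcal G$ is a vector space.

The entries of $R$ span the linear forms, because $x\mapsto R(x)$ is injective. Since $R=RR^{-1}R$, the space $\mathcal G$ contains all linear forms. On the sphere $R^{-1}=R^T$, so the functions $a^TR^{-1}b$ with constant vectors $a,b$ also span the linear forms. For a linear form $\ell$ we have
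$$(UM^{-1}W)\,(a^TR^{-1}b)\,\ell=\begin{pmatrix}U&0\end{pmatrix}\begin{pmatrix}M&-Wa^T\\0&R\end{pmatrix}^{-1}\begin{pmatrix}0\\b\ell\end{pmatrix}.$$
Thus $\mathcal G$ is closed under multiplication by quadratic forms, and so it contains all odd polynomials.

A direct sum over the entries of $P$ now gives $P=UM^{-1}W$ with $M$ triangular. We may append further blocks $R$ to $M$, padding $U$ and $W$ with zeros. So every large multiple $N$ of $h$ occurs.

Finally let $T=\mathrm{diag}(\delta I_h,\delta^2I_h,\dots)$ and $\Delta=\mathrm{diag}(1,2,\dots,N)$. Replace $U,M,W$ by
$$UT,\qquad\Delta T^{-1}MT,\qquad\Delta T^{-1}W.$$
This does not change $UM^{-1}W$. As $\delta\to0$, the matrix $T^{-1}MT$ tends to the orthogonal matrix $\mathrm{diag}(R,\dots,R)$, uniformly on the sphere. Hence the singular values of the new $M$ tend uniformly to $1,\dots,N$. □

**Proposition 3.2.** *If $\tau_k(n)\ge d$, then $\sigma_k(n+2N)\ge d$ for every sufficiently large multiple $N$ of $h$.*

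**Proof.** Approximate an odd map $S^{d-1}\to\mathrm{Sym}_n\setminus\Sigma_k$ by a polynomial map, and take the odd part. We get a symmetric matrix $P$ of odd polynomials with $P(x)\notin\Sigma_k$ for $|x|=1$. Apply Lemma 3.1 to $-P/2$, and put
$$B=\begin{pmatrix}U&W^T\end{pmatrix},\qquad C=\begin{pmatrix}0&M^T\\M&0\end{pmatrix},\qquad A_\varepsilon=\begin{pmatrix}0&\varepsilon B\\\varepsilon B^T&C\end{pmatrix}.$$
The matrix $A_\varepsilon(x)\in\mathrm{Sym}_{n+2N}$ is linear in $x$. On the sphere $C$ has $2N$ distinct non-zero eigenvalues, and
$$-BC^{-1}B^T=-UM^{-1}W-(UM^{-1}W)^T=P.$$

We claim that for small $\varepsilon>0$ no $A_\varepsilon(x)$ with $|x|=1$ has a $k$-fold eigenvalue. Otherwise there are sequences $\varepsilon_s\to0$, $x_s\to x$ and $\mu_s\to\mu$, where $\mu_s$ is a $k$-fold eigenvalue of $A_{\varepsilon_s}(x_s)$. Then $\mu$ is a multiple eigenvalue of $0\oplus C(x)$, so $\mu=0$. Hence $C(x_s)-\mu_sI$ is invertible for large $s$.

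Passing to the Schur complement of this block preserves the corank of $A_{\varepsilon_s}(x_s)-\mu_sI$. Therefore $\mu_s/\varepsilon_s^2$ is a $k$-fold eigenvalue of
$$-B(x_s)\,(C(x_s)-\mu_sI)^{-1}B(x_s)^T .$$
These matrices converge to $P(x)$. Since $\Sigma_k$ is closed, $P(x)\in\Sigma_k$, a contradiction.

In particular $A_\varepsilon(x)\ne0$ for $x\ne0$, so the image of $A_\varepsilon$ has dimension $d$. □

**Theorem 3.3.** *Let $k\ge2$.*

(a) *For every $d$ there is $n_0(k,d)$ such that, for $n\ge n_0(k,d)$, we have $\sigma_k(n)\ge d$ if and only if $\tau_k(n)\ge d$.*

(b) *The set of $n$ with $\sigma_k(n)=\tau_k(n)$ has density one.*

**Proof.** (a) Consider a residue class modulo $2h$. If $\tau_k\ge d$ for one of its members, then $\sigma_k\ge d$ for all its large members, by Proposition 3.2. There are only finitely many classes.

(b) Fix $t$, and let $q$ be the distance from $n$ to $2^t\mathbf Z$. Suppose that $q\ge k$. Since $q\le\min(n,2^{t-1})$, condition $(L_q)$ holds. Corollary 2.3 gives $\tau_k(n)\le\tau_q(n)<c_{2^{t-1}}$. By (a), we have $\sigma_k(n)=\tau_k(n)$ for all but finitely many such $n$. The remaining $n$ have density at most $(2k-1)/2^t$, and $t$ is arbitrary. □

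3.2. **The crossing rule.** We now combine linearization with the results of Section 2.

**Theorem 3.4.** *For every $k\ge3$ there is $n_1(k)$ such that the following hold for $n\ge n_1(k)$.*

(a) *Every subspace of $\mathrm{Sym}_n$ of dimension $\binom{k+1}{2}$ contains a non-zero matrix with a $k$-fold eigenvalue if and only if $n\equiv\pm k\pmod{2^{\lceil\log_22k\rceil}}$.*

(b) *If $n-k$ is odd, then $\sigma_k(n)\ge\binom{k+2}{2}-2$. Equality holds if $n\equiv\pm(k+1)\pmod{2^{\lceil\log_2(2k+2)\rceil}}$.*

**Proof.** Use Theorem 2.6, and Theorem 3.3 (a) with $d=c_k$ and $d=c_{k+1}-2$. □

Let $D(n,r)$ be the least $d$ such that every $d$-dimensional subspace of $\mathrm{Sym}_n$ contains a non-zero matrix of rank at most $r$. These are the numbers studied in [2], [3]. The complex analog of $D(n,n-k)$ equals $c_k+1$.

**Corollary 3.5.** *Let $k\ge3$ and $n\ge n_1(k)$. Then $D(n,n-k)=c_k+1$ if and only if $(L_k)$ holds. If $(L_{k+1})$ holds, then $D(n,n-k)=c_{k+1}$.*

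**Proof.** If $V\cap\Sigma_k=\{0\}$, then $(V\oplus\mathbf RI)\cap Z_k=\{0\}$. So $D(n,n-k)\ge\sigma_k(n)+2$, and Theorem 3.4 gives the lower bounds. Lemmas 2.1 and 2.2 give the upper bounds. □

3.3. **Beyond the Radon–Hurwitz numbers.** Let $L$ be the complexified tautological line bundle on a real projective space. Let $\xi$ be the tautological line bundle on $\mathbf{CP}^\infty$, and let $\beta\in\tilde K(S^2)$ be the Bott class. We use three known facts.

- The class $L-1$ has order $2^e$ on $\mathbf{RP}^{2e+1}$ (Adams [1]).
- Every class in the reduced complex $K$-theory of a finite complex is the pull-back of $\xi$ under a stable map to $\mathbf{CP}^\infty_+$ (Segal [10]).
- There is a map $S^4\wedge\mathbf{CP}^\infty_+\to S^2\wedge\mathbf{CP}^\infty_+$ which pulls $\beta\xi$ back to $\beta^2\xi$.

The third is Toda's construction [13]. One includes $S^4$ as a wedge summand of $S^2\wedge S^2_+$, and then applies the map $S^2\times\mathbf{CP}^\infty\to\mathbf{CP}^\infty$ that classifies the line bundle $(1+\beta)\xi$.

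**Lemma 3.6.** *Let $e\ge5$ and $r=\lfloor(2e+2)/3\rfloor$. For every sufficiently large multiple $s$ of $2^e$ there is an odd map from $S^{4r-1}$ to the complex $s\times s$ matrices of corank at most $1$.*

**Proof.** The class $s(L-1)$ on $\mathbf{RP}^{4r-1}$ vanishes on $\mathbf{RP}^{2e+1}$. So it comes from a class $\eta$ on $G=\mathbf{RP}^{4r-1}/\mathbf{RP}^{2e+1}$. The cells of the spectrum $\Sigma^{-2r}G$ have dimensions between $r$ and $2r-1$. By Freudenthal's theorem it is the suspension spectrum of a finite complex.

Bott periodicity and Segal's theorem now give a stable map $G\to S^{2r}\wedge\mathbf{CP}^\infty_+$ which pulls $\beta^r\xi$ back to $\eta$. The target is $(2r-1)$-connected and $\dim G=4r-1$, so this stable map is represented by an actual map. Composing with suspensions of Toda's map, we obtain for some finite $t$ a map
$$g:\mathbf{RP}^{4r-1}\to S^2\wedge\mathbf{CP}^t_+,\qquad g^*(\beta\xi)=s(L-1).$$
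Only finitely many classes $s(L-1)$ occur, so $t$ can be chosen independently of $s$.

The target is the one-point compactification of $\mathbf C\times\mathbf{CP}^t$. On it, $\beta\xi$ is the difference class of the endomorphism $z\oplus1$ of $\xi\oplus\xi^\perp=\mathbf C^{t+1}$. Pulling back, we get a bundle $F$ on $\mathbf{RP}^{4r-1}$ with $[F]-(t+1)=s(L-1)$, together with a morphism $\mathbf C^{t+1}\to F$ of corank at most $1$ everywhere.

For large $s$, stably isomorphic bundles of rank $s$ on this space are isomorphic. Hence $F\oplus\mathbf C^{s-t-1}\cong L^{\oplus s}$. Adding an identity map gives a morphism $\mathbf C^s\to L^{\oplus s}$ of corank at most $1$. Its lift to the sphere is the required odd map. □

**Theorem 3.7.** *Let $\nu\ge7$. For every sufficiently large multiple $n$ of $2^\nu$ and all $k$ with $5\le k\le n$ we have $\sigma_k(n)\ge4\lfloor(2\nu-2)/3\rfloor$.*

**Proof.** It suffices to treat $k=5$. Apply Lemma 3.6 with $e=\nu-2$ and $s=n/4$. Regard the values of the map as real $2s\times2s$ matrices $M(x)$ of corank at most $2$.

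Put $M_\delta=\mathrm{diag}(\delta,\delta^2,\dots,\delta^{2s})M$, with $0<\delta<1$, and let $\kappa_1\ge\dots\ge\kappa_{2s}$ be its singular values. The first $i+2$ rows of $M(x)$ have rank at least $i$. By compactness there are constants $a,a'>0$, independent of $x$ and $\delta$, such that
$$\kappa_i\ge a\,\delta^{i+2}\quad(i\le2s-2),\qquad\kappa_i\le a'\delta^i\quad(i\le2s).$$
For small $\delta$ it follows that $\kappa_i>\kappa_{i+3}$, and at most two of the $\kappa_i$ vanish. The matrix $\begin{pmatrix}0&M_\delta^T\\M_\delta&0\end{pmatrix}$ has eigenvalues $\pm\kappa_i$, so all its multiplicities are at most $4$. Thus $\tau_5(n)\ge4r$, and Theorem 3.3 (a) applies. □

## 4. TRIPLE EIGENVALUES

In this section circle actions are used to remove the restriction on $n$ from Theorem 3.4 (a) when $k=3$. Suppose that a space $U$ of quadratic forms contains a positive definite form and that $U\cap Z_k=\{0\}$. In a suitable basis this form is $I$, and a complement of $\mathbf RI$ in $U$ meets $\Sigma_k$ only in $0$. Hence $\sigma_k(n)\ge\dim U-1$.

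4.1. **Even size.** Here the argument works for every odd $k$.

**Proposition 4.1.** *Let $k\ge3$ be odd and let $n>k$ be even. Then $\sigma_k(n)\ge c_k$.*

**Proof.** Write $k=2l-1$ and $\mathbf R^n=\mathbf C^{n/2}$. Every real quadratic form is uniquely $H+\operatorname{Re}Q$, with $H$ in the space $W_0$ of Hermitian forms and $Q$ in the space $W_1$ of complex quadratic forms. The real corank of $H$, or of $\operatorname{Re}Q$, is twice the complex corank. So $Z_k\cap W_0$ has codimension $l^2$ in $W_0$, and $Z_k\cap W_1$ is a complex cone of complex codimension $c_l$ in $W_1$.

Choose a generic real subspace $U_0\subset W_0$ of dimension $(l-1)^2$ and a generic complex subspace $U_1\subset W_1$ of complex dimension $c_l$. Both meet $Z_k$ only in $0$. We may assume that $U_0$ contains a positive definite form, since this is a non-empty open condition. The space $U=U_0\oplus U_1$ has dimension $c_k+1$.

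The group $GL_{\mathbf R}(W_0)\times GL_{\mathbf C}(W_1)$ is transitive on the pairs with $H\ne0$ and $Q\ne0$. By general position, the pairs of this kind in $U\cap Z_k$ form a set of dimension at most $1$. This set is invariant under $(H,Q)\mapsto(tH,t\zeta Q)$, where $t>0$ and $|\zeta|=1$. All orbits have dimension $2$, so the set is empty. □

4.2. **Odd size.** Let $n=2r+1\in\{7,9\}$. We use coordinates $u_0\in\mathbf R$ and $u_1,\dots,u_r\in\mathbf C$, and put $u_4=0$ if $n=7$. For $\alpha,\gamma\in\mathbf C$ define
$$\begin{aligned}Q_1&=u_0u_1-\bar u_1u_2+\bar u_2u_3+\bar u_3u_4,\\Q_2&=iu_1^2+\alpha u_0u_2+\bar u_1u_3+\bar u_2u_4,\\Q_4&=\gamma u_2^2+u_1u_3+u_0u_4.\end{aligned}$$
The rotation $u_a\mapsto\zeta^au_a$, $|\zeta|=1$, multiplies $Q_j$ by $\zeta^j$.

We need an elementary rule. If $q(v,w)=\langle w,\Lambda v\rangle+q'(v)$ with $\Lambda$ linear, then
$$\operatorname{corank}q=\dim\operatorname{coker}\Lambda+\operatorname{corank}(q'|_{\ker\Lambda}).\tag{1}$$

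**Lemma 4.2.** *There are $\alpha,\gamma\ne0$ such that $q=\operatorname{Re}(xQ_1+yQ_2+zQ_4)$ has corank at most $2$ for all $x,y,z\in\mathbf C$ with $z\ne0$.*

**Proof.** For $n=7$ we take $\alpha=\gamma=1$. For $n=9$ we take $(\alpha,\gamma)$ outside a semialgebraic subset of $\mathbf C^2$ of real dimension at most $3$, which is specified along the way.

*Case $x=0$.* By rotating and scaling we may assume $z=1$. Then $q=q_o(u_1,u_3)+q_e(u_0,u_2,u_4)$, where
$$q_o=\operatorname{Re}\big(u_3(u_1+y\bar u_1)+iyu_1^2\big).$$
The map $u_1\mapsto u_1+y\bar u_1$ is invertible unless $|y|=1$. If $|y|=1$, its kernel is the line on which $u_1^2=-y|u_1|^2$. By (1), $q_o$ has corank $2$ if $y^2=\pm1$, and corank at most $1$ otherwise. So it suffices to show that $q_e$ has corank at most $1$, and is non-degenerate when $y^2=\pm1$.

For $n=7$ this is clear from $q_e=\operatorname{Re}\big((u_2+yu_0/2)^2\big)-\operatorname{Re}(y^2)u_0^2/4$. For $n=9$ we have
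$$q_e=\operatorname{Re}\big(u_4(u_0+y\bar u_2)+\alpha yu_0u_2+\gamma u_2^2\big).$$
This has corank $1$ for $y=0$, and corank at most $1$ for $y\ne0$ by (1). For $|y|=1$ the restricted form in (1) is $\operatorname{Re}((\gamma-\alpha)y^2)u_0^2$. So we require $\operatorname{Re}\gamma\ne\operatorname{Re}\alpha$.

*Case $x\ne0$, $n=7$.* We may assume $x=1$. By (1) with $w=u_3$, the corank of $q$ is that of its restriction to the $3$-space given by $u_3=0$ and $u_2=-\bar yu_1-\bar z\bar u_1$. This restriction equals
$$u_0\operatorname{Re}\big((1-|y|^2-\bar yz)u_1\big)+(1+2|z|^2)\operatorname{Re}(y)\,|u_1|^2+\operatorname{Re}\big((iy+z(1+\bar y^2+|z|^2))u_1^2\big).$$
Suppose that it vanishes identically. The first two terms show that $y\ne0$ and that $y$ and $z$ are purely imaginary. Then $iy$ is real and non-zero, while $z(1+\bar y^2+|z|^2)$ is purely imaginary. So the third term does not vanish, a contradiction.

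*Case $x\ne0$, $n=9$.* Again let $x=1$. By (1) with $w=u_4$, we may restrict to $u_4=0$ and $u_3=-\bar yu_2-\bar zu_0$. The form becomes
$$\operatorname{Re}(iyu_1^2+u_1\psi)+\operatorname{Re}(\bar u_2u_3+\alpha yu_0u_2+\gamma zu_2^2),\qquad\psi=u_0-\bar u_2+\bar y\bar u_3+zu_3 .$$
If $y=0$, then $(u_0,u_2)\mapsto\psi$ is onto $\mathbf C$, and the corank is at most $1$ by (1). If $y\ne0$, we complete the square in $u_1$. The corank exceeds $2$ only if the form
$$\operatorname{Re}\Big(\bar u_2u_3+\alpha yu_0u_2+\gamma zu_2^2-\frac{\psi^2}{4iy}\Big)$$
in $(u_0,u_2)$ vanishes identically.

The coefficient of $u_0^2$ then gives $\operatorname{Re}\big((1-\bar yz-|z|^2)^2/(iy)\big)=0$. This fails for $y=i$ and small $z$, so it confines $(y,z)$ to a semialgebraic set of dimension at most $3$. The coefficients of $u_0u_2$ and $u_2^2$ express $\alpha$ and $\gamma$ as rational functions of $y,\bar y,z,\bar z$. So only a set of pairs $(\alpha,\gamma)$ of dimension at most $3$ has to be excluded. □

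**Proposition 4.3.** *We have $\sigma_3(7)\ge6$ and $\sigma_3(9)\ge6$.*

**Proof.** Fix $\alpha,\gamma$ as in Lemma 4.2, and put $P_0=\sum_{a=0}^r|u_a|^2$ and $P_1=\sum_{a=0}^ra|u_a|^2$. Let $V$ be the complex span of $Q_2,Q_1,P_0,P_1,\bar Q_1,\bar Q_2$. We write its elements as symmetric matrices in the variables $u_{-r},\dots,u_r$, where $u_{-a}=\bar u_a$.

For $j=1,2$ the form $Q_j$ fills the antidiagonal $a+b=j$ with $n-j$ non-zero entries, and $\bar Q_j$ fills the antidiagonal $a+b=-j$. A non-zero combination of $P_0$ and $P_1$ has at least $n-2$ non-zero entries on $a+b=0$. For a non-zero element of $V$, the highest occupied antidiagonal therefore gives an invertible triangular submatrix of size at least $n-2$. So all non-zero elements of $V$ have corank at most $2$.

It follows that the complex affine variety $\{v\in V\mid\operatorname{corank}(\operatorname{Re}Q_4+v)\ge3\}$ is bounded, and hence finite. By Lemma 4.2, each real form in it has a non-zero component in the span of $P_0,P_1$. Choose $t>0$ such that the positive definite form $P=P_0+tP_1$ is proportional to none of these components. Put
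$$U=\mathbf RP\oplus\{\operatorname{Re}(xQ_1+yQ_2+zQ_4)\mid x,y,z\in\mathbf C\}.$$
An element of $U$ with $z=0$ lies in $V$. An element with $z\ne0$ can be rotated and scaled within $U$ so that $z=1$, and then its corank is at most $2$ by the choice of $P$. Thus $U\cap Z_3=\{0\}$, and $\dim U=7$. □

**Theorem 4.4.** *Let $n\ge3$. Every $6$-dimensional subspace of $\mathrm{Sym}_n$ contains a non-zero matrix with a triple eigenvalue if and only if $n\equiv\pm3\pmod8$.*

**Proof.** The congruence is sufficient by Corollary 2.3. Proposition 4.1 excludes even $n$. It remains to show that $\sigma_3(n)\ge6$ for $n\equiv\pm1\pmod8$.

Take $d=6$, $h=8$ and $M=\mathrm{diag}(1,\dots,8)R$. The $16\times16$ pencil $C=\begin{pmatrix}0&M^T\\M&0\end{pmatrix}$ has eigenvalues $\pm1,\dots,\pm8$ on $S^5$. The pencil $C\oplus0$ settles $n=17$. Deleting the last row and column of $C$ settles $n=15$, by interlacing. Proposition 4.3 settles $n=7$ and $n=9$.

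Finally, if a pencil $A$ of size $n$ has no triple eigenvalue on $S^5$, then the same holds for $\varepsilon A\oplus C$ with small $\varepsilon>0$. This passes from $n$ to $n+16$. □

## 5. CONCLUDING REMARKS AND PROBLEMS

5.1. **Small matrices.** Some lower bound on $n$ is needed in Theorems 3.3 (a) and 3.4 (b). Friedland and Loewy [5] proved that, for $k<n$, every subspace of dimension $(k-1)(2n-k+2)/2$ contains a non-zero matrix whose largest eigenvalue is $k$-fold. For $k\ge3$ this gives
$$\sigma_k(k+1)\le c_{k+1}-4<c_{k+1}-2=\tau_k(k+1).$$
For example $\sigma_3(4)=6$, while $\sigma_3(n)=8$ for all large $n\equiv4\pmod8$.

We do not know whether Theorem 3.4 (a) holds for all $n\ge k$. For each $k\ge4$ at most finitely many sizes remain undecided. Our proof gives no explicit value of $n_1(k)$, because it does not control the degree of the polynomial in Proposition 3.2.

5.2. **Other congruence classes.** By Theorem 3.3, the computation of $\sigma_k(n)$ for almost all $n$ is a problem in equivariant homotopy theory. We have found the exact value only under $(L_k)$ or $(L_{k+1})$. For triple eigenvalues a natural next case is $n\equiv\pm7\pmod{16}$. By Proposition 2.4, the next two obstructions there lie in the homotopy groups of the single Thom space that belongs to the middle three eigenvalues.

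5.3. **Growth with the $2$-adic valuation.** By [6], $\sigma_2(2^\nu b)=2\nu+O(1)$ for odd $b$. Theorem 3.7 shows that for $k\ge5$ and large odd $b$ the coefficient of $\nu$ is at least $8/3$. It would be interesting to find the true coefficient, and to decide whether it is still $2$ for $k=3$ and $k=4$.
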